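\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\I}{\mathcal{I}_\Omega}
\newcommand{\V}{\mathfrak{v}}
\newcommand{\dx}{\,dx}
\newcommand{\ds}{\,ds}
\newcommand{\dt}{\,dt}
\newcommand{\sgn}{\operatorname{sgn}_{a,b}}
\newcommand{\Per}{\operatorname{P}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\csym}{c_{\operatorname{sym}}}

\title{A Short Proof of the Second-Order $\Gamma$-limit\\ for the Cahn--Hilliard Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

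\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leoni and Murray on the second-order $\Gamma$-limit of the mass-constrained Cahn--Hilliard functional. The lower bound is obtained by applying the Modica--Mortola inequality once, to a tilted potential. It uses neither rearrangements nor the Euler--Lagrange equation of the functional, and it needs no hypothesis on the isoperimetric function.
\end{abstract}

\section{Introduction}

The purpose of this paper is to compute, by a direct argument, the second term in the development by $\Gamma$-convergence of the Cahn--Hilliard functional
\begin{equation}\label{F}
F_\e(u):=\int_\Omega W(u)+\e^2|\nabla u|^2\dx,\qquad u\in H^1(\Omega),
\end{equation}
under the constraint
\begin{equation}\label{mass}
\int_\Omega u\dx=m.
\end{equation}
The domain $\Omega\subset\R^n$ is bounded and has measure one, and the potential $W\ge0$ vanishes at two wells $a<b$. The precise hypotheses are listed in Section~\ref{sec:prelim}.

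Define $\F_\e$ on $L^1(\Omega)$ to be $F_\e(u)$ if $u\in H^1(\Omega)$ satisfies \eqref{mass}, and $\infty$ otherwise. Following Anzellotti and Baldo \cite{AB}, one sets $\F_\e^{(0)}:=\F_\e$ and, recursively,
\[
\F^{(i)}:=\Gamma\text{-}\lim_{\e\to0^+}\F^{(i)}_\e,\qquad
\F_\e^{(i+1)}:=\frac{\F_\e^{(i)}-\inf\F^{(i)}}{\e},
\]
where the $\Gamma$-limits are taken in $L^1(\Omega)$. The first two steps are classical (see \cite{MM,Modica,Sternberg,FT}). One has $\inf\F^{(0)}=0$, and
\begin{equation}\label{first}
\F^{(1)}(u)=2c_W\Per(\{u=a\};\Omega),\qquad c_W:=\int_a^b\sqrt{W(s)}\ds,
\end{equation}
if $u\in BV(\Omega;\{a,b\})$ satisfies \eqref{mass}, while $\F^{(1)}(u)=\infty$ for all other $u$. The set $\mathcal U_1$ of minimizers of $\F^{(1)}$ therefore consists of the functions $a\chi_E+b\chi_{\Omega\setminus E}$ for which $E$ solves the \emph{partition problem}
\begin{equation}\label{partition}
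\I(\V):=\min\{\Per(E;\Omega):\ E\subset\Omega,\ \mathcal L^n(E)=\V\}
\quad\text{at}\quad \V=\V_m:=\frac{b-m}{b-a}.
\end{equation}
Such a set has constant mean curvature. We denote it by $\kappa_u$, normalized as the average of the principal curvatures and positive when $E$ is a ball.

For $n=1$, higher-order estimates can be found in \cite{CGS,BNN}. For $n\ge2$, Dal Maso, Fonseca and Leoni \cite{DFL} treated even, subquadratic potentials under an additional Dirichlet condition. The functional $\F^{(2)}$ for \eqref{F}, \eqref{mass} was identified by Leoni and Murray \cite{LM16}, who assumed that the \emph{isoperimetric function} $\I$ has a Taylor expansion of order $1+\beta$ at $\V_m$. They later removed this assumption in \cite{LM19}. For related expansions in the whole space and with Dirichlet data, see \cite{MaggiRestrepo} and \cite{FKL}.

To state their results, let $c\in(a,b)$ be the central zero of $W'$, let $z:\R\to[a,b]$ solve
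\begin{equation}\label{profile}
z'=\sqrt{W(z)},\qquad z(0)=c,
\end{equation}
and put $\csym:=\int_\R tW(z(t))\dt$. Let $\sgn(t)$ be $a$ for $t\le0$ and $b$ for $t>0$. The potential behaves like $|s-a|^{1+q}$ near $a$, and likewise near $b$. The first theorem concerns quadratic wells.

\begin{theorem}[\cite{LM16,LM19}]\label{thm1}
Let \eqref{domain}--\eqref{W4} hold with $q=1$. Then $\F^{(2)}=\infty$ outside $\mathcal U_1$, and for $u\in\mathcal U_1$,
\[
\F^{(2)}(u)=\frac{2c_W^2(n-1)^2}{W''(a)(b-a)^2}\kappa_u^2+2(\csym+c_W\tau_u)(n-1)\kappa_u\Per(\{u=a\};\Omega),
\]
where $\tau_u\in\R$ is determined by
\[
\Per(\{u=a\};\Omega)\int_\R z(t-\tau_u)-\sgn(t)\dt=\frac{2c_W(n-1)}{W''(a)(b-a)}\kappa_u.
\]
\end{theorem}

For subquadratic wells the terms containing $W''(a)$ disappear.

\begin{theorem}[\cite{LM16,LM19}]\label{thm2}
Let \eqref{domain}--\eqref{W4} hold with $q\in(0,1)$. Then $\F^{(2)}=\infty$ outside $\mathcal U_1$, and for $u\in\mathcal U_1$,
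\[
\F^{(2)}(u)=2(\csym+c_W\tau_u)(n-1)\kappa_u\Per(\{u=a\};\Omega),
\]
where $\tau_u\in\R$ is determined by $\int_\R z(t-\tau_u)-\sgn(t)\dt=0$.
\end{theorem}

\begin{corollary}[\cite{LM16,LM19}]\label{cor}
If moreover $W(a+b-s)=W(s)$ for all $s$, then for $u\in\mathcal U_1$ the value $\F^{(2)}(u)$ is $-\frac{2c_W^2(n-1)^2}{W''(a)(b-a)^2}\kappa_u^2$ when $q=1$, and $0$ when $q<1$.
\end{corollary}

The difficulty in these theorems is the $\Gamma$-$\liminf$ inequality. In \cite{LM16} it is reduced, by a P\'olya--Szeg\H o inequality, to a one-dimensional problem with a degenerate weight. The local minimizers of that problem are then analyzed in detail: one finds the limit of the Lagrange multipliers, constructs barriers, excludes additional layers, and proves convergence of the rescaled profiles. The proof in \cite{LM19} keeps this scheme and adds a semi-concavity theorem for a localized isoperimetric function. Our proof needs none of these steps.

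The idea is as follows. Let $u_\e\to u\in\mathcal U_1$, and write $P_0:=\Per(\{u=a\};\Omega)$, $H:=(n-1)\kappa_u$ and $\delta_\e(s):=\mathcal L^n(\{u_\e\le s\})-\V_m$. The classical lower bound is
\[
F_\e(u_\e)\ge2\e\int_a^b\sqrt{W(s)}\,\Per(\{u_\e\le s\};\Omega)\ds.
\]
Suppose for a moment that the perimeter here is at least $P_0+H\delta_\e(s)$. The correction to the leading term is then $2\e H\int_a^b\sqrt W\delta_\e\ds$. By Fubini's theorem and \eqref{mass}, this equals $\e\int_\Omega\psi(u_\e)\dx$ for an explicit function $\psi$ that vanishes at both wells. Estimating this integral would require knowing the shape of $u_\e$. Instead we add it to the energy, that is, we apply the classical bound to the \emph{tilted potential} $W+\e\psi$. The unknown integral then appears on both sides and cancels, leaving
\[
F_\e(u_\e)\ge\inf_\R(W+\e\psi)+2\e P_0\int_a^b\sqrt{[W+\e\psi]_+}\ds+o(\e^2).
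\]
Expanding the right-hand side in $\e$ gives $\F^{(2)}(u)$. In reality the perimeter bound holds only with a slope close to $H$. We therefore let the slope depend on $s$ and on $u_\e$, and build it into $\psi$, so that the cancellation is unaffected.

Several ingredients are borrowed. The use of Young's inequality with the coarea formula goes back to \cite{MM,Modica}. Bounding the perimeter of each level set by an isoperimetric inequality underlies \cite{LM16}, and it was done without rearrangement by Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} in a droplet problem. Lemma~\ref{lem:iso} takes the place of the results of \cite{LM19} on the localized isoperimetric function. Its proof combines a standard volume-fixing variation (see \cite{GMT,Maggi}) with Reshetnyak's theorem, which Luckhaus and Modica \cite{LuckhausModica} used in a similar way. Estimate \eqref{nested} is due to Murray and Rinaldi \cite{MR}. The recovery sequence is that of \cite{LM16}, except that we correct the mass by a constant rather than by a translation. What is new, to our knowledge, is the tilted potential and the resulting cancellation.

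The plan of the paper is the following. Section~\ref{sec:prelim} contains the hypotheses and the classical facts that we quote. In Section~\ref{sec:iso} we bound the perimeter of level sets, and in Section~\ref{sec:tilt} we study the tilted potential. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:main}.

\section{Preliminaries and Main Assumptions}\label{sec:prelim}

Our hypotheses are those of \cite{LM16}, without the one on $\I$. The set $\Omega\subset\R^n$ is open, bounded and connected, and
\begin{equation}\label{domain}
n\le7,\qquad\mathcal L^n(\Omega)=1,\qquad\partial\Omega\in C^{2,\alpha}\ \text{ for some }\alpha\in(0,1],\qquad a<m<b.
\end{equation}
The potential $W:\R\to[0,\infty)$ satisfies
\begin{align}
&W\in C^2(\R\setminus\{a,b\}),\qquad W^{-1}(0)=\{a,b\},\label{W1}\\
&\lim_{s\to a}\frac{W''(s)}{|s-a|^{q-1}}=\lim_{s\to b}\frac{W''(s)}{|s-b|^{q-1}}=\ell>0\quad\text{for some }q\in(0,1],\label{W2}\\
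&W'\text{ vanishes exactly at three points }a<c<b,\qquad W''(c)<0,\label{W3}\\
&\liminf_{|s|\to\infty}|W'(s)|>0.\label{W4}
\end{align}
We abbreviate $|G|:=\mathcal L^n(G)$ and $\Per(G):=\Per(G;\Omega)$, and we write $[\,\cdot\,]_+$ for the positive part. Limits in $\e$ are taken along an arbitrary sequence $\e\to0^+$, and $C$ denotes positive constants that do not depend on $\e$.

To treat both theorems at once, set
\[
\sigma:=\begin{cases}1/\ell&\text{if }q=1,\\0&\text{if }q<1,\end{cases}
\qquad\quad\rho(s):=\min\{|s-a|,|s-b|\}.
\]
The hypotheses imply that $W\in C^1(\R)$, and for $q=1$ that $W\in C^2(\R)$ with $W''(a)=W''(b)=\ell$. Integrating \eqref{W2} gives $|W'|\sim\frac\ell q\rho^q$ and $W\sim\frac{\ell}{q(1+q)}\rho^{1+q}$ at the wells, and \eqref{W4} gives at least linear growth at infinity. Hence
\begin{equation}\label{wells}
\lim_{\rho(s)\to0}\frac{\rho(s)^2}{W(s)}=2\sigma,\qquad
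\rho\le C\sqrt W\ \text{ on }[a,b],\qquad
\inf_{\{\rho\ge r\}}\frac W\rho>0\ \text{ for all }r>0.
\end{equation}
In particular $z'\ge\rho(z)/C$, and so
\begin{equation}\label{decay}
|z(t)-\sgn(t)|+W(z(t))+|W'(z(t))|\le Ce^{-|t|/C}.
\end{equation}

Given $u\in\mathcal U_1$, we use throughout the notation
\[
E:=\{u=a\},\qquad P_0:=\Per(E),\qquad H:=(n-1)\kappa_u,\qquad\Lambda:=\frac{2c_WH}{b-a},\qquad\zeta(t):=z(t-\tau_u).
\]
Here $P_0>0$ because $\Omega$ is connected. The number $\tau_u$ exists and is unique, since $\int_\R z(t-\tau)-\sgn(t)\dt$ is affine in $\tau$ with slope $a-b$. The definitions of $\tau_u$ and $\csym$ and the substitution $s=\zeta(t)$ give
\begin{equation}\label{moments}
\begin{aligned}
P_0\int_\R\zeta-\sgn\dt&=\sigma\Lambda,&\qquad\int_\R W'(\zeta)\dt&=\int_a^b\frac{W'}{\sqrt W}\ds=0,\\
\int_\R W(\zeta)\dt&=c_W,&\int_\R tW(\zeta)\dt&=\csym+c_W\tau_u.
\end{aligned}
\end{equation}
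In this notation $\F_\e^{(2)}=\e^{-2}(\F_\e-2\e c_WP_0)$, and both theorems assert that $\F^{(2)}(u)$ equals
\begin{equation}\label{L}
L(u):=\tfrac12\sigma\Lambda^2+2(\csym+c_W\tau_u)HP_0.
\end{equation}

Apart from \eqref{first}, we quote three classical results. For a set $G$ of finite perimeter in $\Omega$, with outer normal $\nu_G$, and for $X\in C_c^\infty(\Omega;\R^n)$, write
\[
\Per'(G)[X]:=\int_{\Omega\cap\partial^*G}\dive X-\nu_G\cdot(\nabla X)\nu_G\,d\HH.
\]
\begin{enumerate}
\item[(A)] \emph{Coarea formula} \cite[Theorem 3.40]{AFP}. If $v\in H^1(\Omega)$ and $g\ge0$ is continuous, then $\int_\Omega g(v)|\nabla v|\dx=\int_\R g(s)\Per(\{v\le s\})\ds$.
\item[(B)] \emph{Reshetnyak's continuity theorem} \cite[Theorem 2.39]{AFP}. If $|G_k\triangle G|\to0$ and $\Per(G_k)\to\Per(G)<\infty$, then $\Per'(G_k)[X]\to\Per'(G)[X]$.
\item[(C)] \emph{Regularity for the partition problem} (\cite{GMT,Gruter} and Schauder estimates). Under \eqref{domain}, a minimizer $E$ of \eqref{partition} may be taken open, with $M:=\overline{\Omega\cap\partial E}$ a compact $C^2$ hypersurface whose boundary is the (possibly empty) set $M\cap\partial\Omega$. It meets $\partial\Omega$ orthogonally and has constant mean curvature. In particular,
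\begin{equation}\label{cmc}
\Per'(E)[X]=H\int_E\dive X\dx\qquad\text{for all }X\in C_c^\infty(\Omega;\R^n).
\end{equation}
\end{enumerate}

\section{An Isoperimetric Type Inequality}\label{sec:iso}

Fix $u\in\mathcal U_1$. We first show that, near $E$, a change of volume changes the perimeter at least as the mean curvature predicts.

\begin{lemma}\label{lem:iso}
For every $\theta>0$ there is $r>0$ such that every measurable $G\subset\Omega$ with $|G\triangle E|\le r$ satisfies
\[
\Per(G)\ge P_0+H\delta-\theta|\delta|,\qquad\text{where }\delta:=|G|-|E|.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\theta>0$ and sets $G_k$ with $|G_k\triangle E|\to0$ and
\begin{equation}\label{contra}
\Per(G_k)<P_0+H\delta_k-\theta|\delta_k|,\qquad\delta_k:=|G_k|-|E|.
\end{equation}
Then $\delta_k\ne0$ by the minimality of $E$, and $\Per(G_k)\to P_0$ by lower semicontinuity. Since $P_0>0$, we can choose $X\in C_c^\infty(\Omega;\R^n)$ with $\int_E\dive X\dx=1$. Then $\int_{G_k}\dive X\dx\to1$, and $\Per'(G_k)[X]\to H$ by (B) and \eqref{cmc}.

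For small $|t|$ the map $f_t(x):=x+tX(x)$ is a diffeomorphism of $\Omega$. The first variation formulas \cite[Chapter 17]{Maggi} read
\[
|f_t(G_k)|=|G_k|+t\int_{G_k}\dive X\dx+O(t^2),\qquad
\Per(f_t(G_k))=\Per(G_k)+t\Per'(G_k)[X]+O(t^2).
\]
The remainders are uniform in $k$ because $|G_k|$ and $\Per(G_k)$ are bounded. For large $k$, the first formula and the intermediate value theorem give $t_k$ with $|t_k|\le2|\delta_k|$ and $|f_{t_k}(G_k)|=|E|$, and then $t_k=-\delta_k+o(|\delta_k|)$. The minimality of $E$ and the second formula yield
\[
P_0\le\Per(f_{t_k}(G_k))=\Per(G_k)-H\delta_k+o(|\delta_k|),
\]
which contradicts \eqref{contra}.
\end{proof}

Next we apply the lemma to level sets.

\begin{proposition}\label{prop:slopes}
Let $u_\e\in H^1(\Omega)$ converge to $u$ in $L^1(\Omega)$. For $s\in(a,b)$ set $E_\e(s):=\{u_\e\le s\}$ and $\delta_\e(s):=|E_\e(s)|-|E|$. Then $\delta_\e\to0$ pointwise. Moreover, for small $\e$ there are measurable functions $h_\e$ on $(a,b)$ such that
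\begin{equation}\label{h}
|h_\e|\le C,\qquad h_\e\to H\ \text{ pointwise},
\end{equation}
and
\begin{equation}\label{slope}
\Per(E_\e(s))\ge P_0+h_\e(s)\delta_\e(s)\qquad\text{for all }s\in(a,b).
\end{equation}
\end{proposition}

\begin{proof}
Let $r$ be given by Lemma~\ref{lem:iso} for $\theta=1$. We have
\begin{equation}\label{nested}
(b-s)|E_\e(s)\setminus E|+(s-a)|E\setminus E_\e(s)|\le\|u_\e-u\|_{L^1}.
\end{equation}
Thus $|E_\e(s)\triangle E|\to0$ and $\delta_\e(s)\to0$ for each $s$. Also, the smaller of the two measures in \eqref{nested} is at most $\|u_\e-u\|_{L^1}/(b-a)$, and their difference is $\delta_\e(s)$. Hence for small $\e$,
\begin{equation}\label{close}
|E_\e(s)\triangle E|\le|\delta_\e(s)|+r/2\qquad\text{for all }s\in(a,b).
\end{equation}
Where $\delta_\e(s)=0$, set $h_\e(s):=H$. There \eqref{slope} follows from \eqref{close} and the lemma. Elsewhere set
\[
h_\e(s):=H-\frac{[P_0+H\delta_\e(s)-\Per(E_\e(s))]_+}{\delta_\e(s)},
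\]
so that \eqref{slope} holds by definition. Since $\theta$ is arbitrary in the lemma, $h_\e(s)\to H$ for each $s$. Finally, if $|\delta_\e(s)|\le r/2$, then $|h_\e(s)-H|\le1$ by \eqref{close} and the lemma. If $|\delta_\e(s)|>r/2$, then $|h_\e(s)-H|\le|H|+2P_0/r$ because perimeters are nonnegative.
\end{proof}

\begin{remark}
If $\I$ is differentiable at $\V_m$, as is assumed in \cite{LM16}, then $\I'(\V_m)=H$ and Lemma~\ref{lem:iso} is not needed. One simply takes for $h_\e(s)$ the difference quotient of $\I$ between $\V_m$ and $\V_m+\delta_\e(s)$.
\end{remark}

\section{A Tilted Potential}\label{sec:tilt}

This section involves only functions of one variable. Given measurable functions $h_\e$ satisfying \eqref{h}, define for $s\in\R$
\begin{equation}\label{psi}
\psi_\e(s):=\lambda_\e(s-a)-2\int_a^b\chi_{\{y<s\}}\,h_\e(y)\sqrt{W(y)}\,dy,
\qquad\lambda_\e:=\frac2{b-a}\int_a^bh_\e\sqrt W\,dy.
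\end{equation}
The choice of $\lambda_\e$ ensures that $\psi_\e(a)=\psi_\e(b)=0$. By dominated convergence, $\lambda_\e\to\Lambda$ and, for $s\in[a,b]$,
\[
\psi_\e(s)\to\psi(s):=\Lambda(s-a)-2H\Phi(s),\qquad\text{where }\Phi(s):=\int_a^s\sqrt W\,dy.
\]
Set
\[
g_\e:=\sqrt{[W+\e\psi_\e]_+},\qquad\mu_\e:=\inf_\R(W+\e\psi_\e)\le0.
\]
Since $W+\e\psi_\e=g_\e^2+\min\{W+\e\psi_\e,0\}$, we have
\begin{equation}\label{tilt}
W+\e\psi_\e\ge g_\e^2+\mu_\e\qquad\text{on }\R.
\end{equation}

\begin{lemma}\label{lem:tilt}
The following hold.
\begin{enumerate}
\item[(i)] On $(a,b)$ the functions $\e^{-1}(g_\e-\sqrt W)$ are uniformly bounded and converge pointwise to $\psi/(2\sqrt W)$.
\item[(ii)] $\displaystyle\liminf_{\e\to0^+}\e^{-2}\mu_\e\ge-\tfrac12\sigma\Lambda^2$.
\item[(iii)] $\displaystyle P_0\int_a^b\frac{\psi}{\sqrt W}\ds-\tfrac12\sigma\Lambda^2=L(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
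The function $\psi_\e$ is Lipschitz, vanishes at the wells, and satisfies
\begin{equation}\label{psiprime}
\psi_\e'=\lambda_\e-2h_\e\sqrt W\chi_{(a,b)}\qquad\text{a.e.}
\end{equation}
In particular $|\psi_\e|\le C\rho$ on $\R$.

(i) Since $|g_\e^2-W|\le\e|\psi_\e|$, on $(a,b)$ we have $|g_\e-\sqrt W|\le\e|\psi_\e|/\sqrt W\le C\e$ by \eqref{wells}. At a fixed $s\in(a,b)$, for small $\e$ the tilted potential is positive, and so $\e^{-1}(g_\e-\sqrt W)=\psi_\e/(g_\e+\sqrt W)\to\psi/(2\sqrt W)$.

(ii) Fix $\theta>0$. By \eqref{wells} and \eqref{psiprime} there is $r>0$ such that, for small $\e$, we have $\rho^2\le2(\sigma+\theta)W$ and $|\psi_\e|\le(|\Lambda|+\theta)\rho$ on $\{\rho\le r\}$. On this set
\[
W+\e\psi_\e\ge\frac{\rho^2}{2(\sigma+\theta)}-\e(|\Lambda|+\theta)\rho\ge-\frac{\e^2}2(\sigma+\theta)(|\Lambda|+\theta)^2.
\]
On $\{\rho\ge r\}$ we have $W+\e\psi_\e\ge W-C\e\rho\ge0$ for small $\e$, again by \eqref{wells}. Now let $\theta\to0^+$.

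(iii) Substituting $s=\zeta(t)$, and using that $\psi$ vanishes at the wells, we get
\[
\int_a^b\frac\psi{\sqrt W}\ds=\int_\R\psi(\zeta)-\psi(\sgn)\dt
=\Lambda\int_\R\zeta-\sgn\dt-2H\int_\R\Phi(\zeta)-\Phi(\sgn)\dt.
\]
As $(\Phi\circ\zeta)'=W(\zeta)$, an integration by parts on each half-line shows that the last integral equals $-\int_\R tW(\zeta)\dt$. The claim follows from \eqref{moments} and \eqref{L}.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}

If $u\notin\mathcal U_1$ and $u_\e\to u$ in $L^1(\Omega)$, then $\liminf\F_\e^{(1)}(u_\e)\ge\F^{(1)}(u)>\min\F^{(1)}$, and so $\F_\e^{(2)}(u_\e)\to\infty$. It remains to prove the two $\Gamma$-convergence inequalities at $u\in\mathcal U_1$. We start with the lower bound.

\begin{theorem}\label{thm:liminf}
Let \eqref{domain}--\eqref{W4} hold and let $u\in\mathcal U_1$. If $u_\e\to u$ in $L^1(\Omega)$, then
\[
\liminf_{\e\to0^+}\F_\e^{(2)}(u_\e)\ge L(u).
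\]
\end{theorem}

\begin{proof}
We may assume that each $u_\e$ belongs to $H^1(\Omega)$ and satisfies \eqref{mass}. Take $\delta_\e$ and $h_\e$ from Proposition~\ref{prop:slopes}, and let $\psi_\e$, $g_\e$, $\mu_\e$ be as in Section~\ref{sec:tilt}. By \eqref{tilt}, Young's inequality, (A) and \eqref{slope},
\begin{equation}\label{key1}
F_\e(u_\e)+\e\int_\Omega\psi_\e(u_\e)\dx
\ge\mu_\e+2\e\int_\Omega g_\e(u_\e)|\nabla u_\e|\dx
\ge\mu_\e+2\e\int_a^bg_\e\,(P_0+h_\e\delta_\e)\ds.
\end{equation}
On the other hand, $\psi_\e(u)=0$, the functions $u_\e$ and $u$ have the same mass, and $|\{u_\e>s\}|-|\{u>s\}|=-\delta_\e(s)$ for $s\in(a,b)$. Thus \eqref{psi} and Fubini's theorem give
\begin{equation}\label{key2}
\int_\Omega\psi_\e(u_\e)\dx=\int_\Omega\psi_\e(u_\e)-\psi_\e(u)\dx=2\int_a^b\sqrt W\,h_\e\delta_\e\ds.
\end{equation}
Insert \eqref{key2} in \eqref{key1}, subtract $2\e c_WP_0=2\e\int_a^b\sqrt WP_0\ds$, and divide by $\e^2$. The result is
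\[
\F_\e^{(2)}(u_\e)\ge\frac{\mu_\e}{\e^2}+2\int_a^b\frac{g_\e-\sqrt W}{\e}\,(P_0+h_\e\delta_\e)\ds.
\]
The functions $h_\e\delta_\e$ are uniformly bounded and tend to zero pointwise. By Lemma~\ref{lem:tilt} and dominated convergence,
\[
\liminf_{\e\to0^+}\F_\e^{(2)}(u_\e)\ge-\tfrac12\sigma\Lambda^2+P_0\int_a^b\frac\psi{\sqrt W}\ds=L(u).\qedhere
\]
\end{proof}

\begin{remark}
From (C) this proof uses only \eqref{cmc}, and it compares $E$ only with sets that are close to $E$ in measure. Now \eqref{cmc} holds, with a Lagrange multiplier $H$, for volume-constrained $L^1$-local minimizers of the perimeter in any dimension. So the bound $\F_\e(u_\e)\ge2\e c_WP_0+\e^2L(u)+o(\e^2)$ is valid for all such sets $E$, for every $n$, and without any smoothness of $\partial\Omega$.
\end{remark}

We turn to the upper bound.

\begin{theorem}\label{thm:limsup}
Let \eqref{domain}--\eqref{W4} hold and let $u\in\mathcal U_1$. There exist $u_\e\to u$ in $L^1(\Omega)$ such that
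\[
\limsup_{\e\to0^+}\F_\e^{(2)}(u_\e)\le L(u).
\]
\end{theorem}

By (C), near each of its points $M$ is the part in $\overline\Omega$ of a $C^2$ graph, with $E$ on one side. At points of $\partial\Omega$ this is seen by extending $M$ slightly; the added piece lies outside $\overline\Omega$ by transversality. A partition of unity then gives $\phi\in C^2(\R^n)$ such that $E=\Omega\cap\{\phi<0\}$, $M=\overline\Omega\cap\{\phi=0\}$, and $\nabla\phi\ne0$ on $M$. Let $d$ be the distance from $\{\phi=0\}$, taken with the sign of $\phi$. It is $1$-Lipschitz, and near $M$ it is of class $C^2$ with $|\nabla d|=1$. On $M$ we have $\nabla d=\nu_E$ and $\Delta d=H$ (see \cite[Section 14.6]{GT}).

\begin{lemma}\label{lem:layer}
If $f:\R\to\R$ is a Borel function with $|f(t)|\le Ce^{-|t|/C}$, then
\[
\int_\Omega f(d/\e)\dx=\e P_0\int_\R f(t)\dt+\e^2HP_0\int_\R tf(t)\dt+o(\e^2).
\]
\end{lemma}

\begin{proof}
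Let $\eta(t):=\HH(\Omega\cap\{d=t\})$, so that $\eta(0)=P_0$. The compact sets $S_t:=\overline\Omega\cap\{|d|\le t\}$ decrease to $M$ as $t\to0^+$. Hence $\Delta d=H+o(1)$ uniformly on $S_t$ and, by orthogonality, $\nabla d\cdot\nu_\Omega=o(1)$ uniformly on $S_t\cap\partial\Omega$. In particular the level sets of $d$ near $M$ are transversal to $\partial\Omega$, and $\HH(S_t\cap\partial\Omega)=O(t)$. For small $t>0$, the divergence theorem on the Lipschitz set $A_t:=\Omega\cap\{0<d<t\}$ gives
\[
\eta(t)-P_0=\int_{A_t}\Delta d\dx-\int_{\partial\Omega\cap\{0<d<t\}}\nabla d\cdot\nu_\Omega\,d\HH=(H+o(1))|A_t|+o(t).
\]
It follows first that $\eta(t)\to P_0$, and then that $|A_t|=\int_0^t\eta\ds=P_0t+o(t)$. Arguing in the same way for $t<0$, we find $r>0$ such that
\[
\eta(t)=P_0+HP_0t+t\,\omega(t)\quad\text{for }|t|<r,\qquad\omega\text{ bounded},\qquad\lim_{t\to0}\omega(t)=0.
\]
The region $\{|d|\ge r\}$ contributes $O(e^{-r/(C\e)})$ to the integral. By the coarea formula, the rest contributes
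\[
\e\int_{-r/\e}^{r/\e}f(t)\bigl(P_0+\e HP_0t+\e t\,\omega(\e t)\bigr)\dt,
\]
and dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limsup}]
Define
\[
v_\e:=\zeta(d/\e),\qquad\gamma_\e:=\int_\Omega v_\e-u\dx,\qquad u_\e:=v_\e-\gamma_\e.
\]
Then $u_\e$ is Lipschitz and satisfies \eqref{mass}. Since $u=\sgn(d/\e)$ a.e., both $v_\e$ and $u_\e$ converge to $u$ boundedly a.e. By \eqref{decay}, Lemma~\ref{lem:layer} applies to $\zeta-\sgn$, $W'(\zeta)$ and $W(\zeta)$. In view of \eqref{moments} it gives
\begin{gather}
\gamma_\e=\e\sigma\Lambda+O(\e^2),\qquad\int_\Omega W'(v_\e)\dx=O(\e^2),\label{up1}\\
\int_\Omega W(v_\e)\dx=\e c_WP_0+\e^2(\csym+c_W\tau_u)HP_0+o(\e^2).\label{up2}
\end{gather}
Moreover $\e^2|\nabla u_\e|^2\le W(v_\e)$, by \eqref{profile} and because $|\nabla d|\le1$. Therefore
\[
F_\e(u_\e)\le2\int_\Omega W(v_\e)\dx+R_\e,\qquad R_\e:=\int_\Omega W(v_\e-\gamma_\e)-W(v_\e)\dx.
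\]
By \eqref{up2} and \eqref{L}, it suffices to show that $R_\e=\frac12\sigma\Lambda^2\e^2+o(\e^2)$.

If $q=1$, then $W''$ is continuous and $W''(u)=\ell=1/\sigma$. Taylor's formula, dominated convergence and \eqref{up1} give
\[
R_\e=-\gamma_\e\int_\Omega W'(v_\e)\dx+\tfrac12\gamma_\e^2(\ell+o(1))=\tfrac12\sigma\Lambda^2\e^2+o(\e^2).
\]
If $q<1$, then $\sigma=0$ and $\gamma_\e=O(\e^2)$. Since $W'$ is continuous and $W'(u)=0$,
\[
R_\e=-\gamma_\e\int_\Omega\int_0^1W'(v_\e-\xi\gamma_\e)\,d\xi\dx=o(\e^2).\qedhere
\]
\end{proof}

Theorems~\ref{thm:liminf} and~\ref{thm:limsup} show that $\F^{(2)}=L$ on $\mathcal U_1$. This completes the proof of Theorems~\ref{thm1} and~\ref{thm2}.

\begin{proof}[Proof of Corollary~\ref{cor}]
The symmetry of $W$ gives $\Phi(a+b-s)=c_W-\Phi(s)$, and hence $\psi(a+b-s)=-\psi(s)$. The integral in Lemma~\ref{lem:tilt}(iii) therefore vanishes, and $L(u)=-\frac12\sigma\Lambda^2$.
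\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AB} G.~Anzellotti and S.~Baldo, Asymptotic development by $\Gamma$-convergence, \emph{Appl. Math. Optim.} 27 (1993), 105--123.

\bibitem{BNN} G.~Bellettini, A.-H.~Nayam and M.~Novaga, $\Gamma$-type estimates for the one-dimensional Allen--Cahn's action, \emph{Asymptot. Anal.} 94 (2015), 161--185.

\bibitem{CCELM} E.~A.~Carlen, M.~C.~Carvalho, R.~Esposito, J.~L.~Lebowitz and R.~Marra, Droplet minimizers for the Cahn--Hilliard free energy functional, \emph{J. Geom. Anal.} 16 (2006), 233--264.

\bibitem{CGS} J.~Carr, M.~E.~Gurtin and M.~Slemrod, Structured phase transitions on a finite interval, \emph{Arch. Rational Mech. Anal.} 86 (1984), 317--351.

\bibitem{DFL} G.~Dal Maso, I.~Fonseca and G.~Leoni, Second order asymptotic development for the anisotropic Cahn--Hilliard functional, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1119--1145.

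\bibitem{FKL} I.~Fonseca, L.~Kreutz and G.~Leoni, Second-order $\Gamma$-limit for the Cahn--Hilliard functional with Dirichlet boundary conditions, I and II, arXiv:2501.10452 and arXiv:2501.09036.

\bibitem{FT} I.~Fonseca and L.~Tartar, The gradient theory of phase transitions for systems with two potential wells, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 89--102.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GMT} E.~Gonzalez, U.~Massari and I.~Tamanini, On the regularity of boundaries of sets minimizing perimeter with a volume constraint, \emph{Indiana Univ. Math. J.} 32 (1983), 25--37.

\bibitem{Gruter} M.~Gr\"uter, Boundary regularity for solutions of a partitioning problem, \emph{Arch. Rational Mech. Anal.} 97 (1987), 261--270.

\bibitem{LM16} G.~Leoni and R.~Murray, Second-order $\Gamma$-limit for the Cahn--Hilliard functional, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 1383--1451; arXiv:1503.07272.

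\bibitem{LM19} G.~Leoni and R.~Murray, Local minimizers and slow motion for the mass preserving Allen--Cahn equation in higher dimensions, \emph{Proc. Amer. Math. Soc.} 147 (2019), 5167--5182; see also arXiv:1705.00606.

\bibitem{LuckhausModica} S.~Luckhaus and L.~Modica, The Gibbs--Thompson relation within the gradient theory of phase transitions, \emph{Arch. Rational Mech. Anal.} 107 (1989), 71--83.

\bibitem{Maggi} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MaggiRestrepo} F.~Maggi and D.~Restrepo, Uniform stability in the Euclidean isoperimetric problem for the Allen--Cahn energy, arXiv:2202.11583.

\bibitem{Modica} L.~Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MM} L.~Modica and S.~Mortola, Un esempio di $\Gamma^-$-convergenza, \emph{Boll. Un. Mat. Ital. B} (5) 14 (1977), 285--299.

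\bibitem{MR} R.~Murray and M.~Rinaldi, Slow motion for the nonlocal Allen--Cahn equation in $n$ dimensions, \emph{Calc. Var. Partial Differential Equations} 55 (2016); arXiv:1512.01706.

\bibitem{Sternberg} P.~Sternberg, The effect of a singular perturbation on nonconvex variational problems, \emph{Arch. Rational Mech. Anal.} 101 (1988), 209--260.

\end{thebibliography}

\end{document}
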